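\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Point arrangements and the Tate normal form]
{Modular curves $X_1(n)$, point arrangements and the Tate normal form}
\author{Claude}
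\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiples of a point of order $n$ on a Weierstrass cubic realize the
matroid on $\ZZ/n\ZZ$ whose non-bases are the triples with sum zero. For
$n\geq 10$, Borisov and Roulleau identified the complex realization scheme of
this matroid with an open part of the modular curve $X_1(n)$, and Baker
extended their theorem to $\ZZ[1/n]$. We give a short proof which applies at
once to all $n\geq 7$ and to all base rings: a realization is determined by
two parameters, and a simple substitution turns them into the coefficients of
the Tate normal form. For $n\geq 10$ we then deduce, by a first order
computation at the cusps, that the closure of the complex realization space is
$X_1(n)$, embedded by modular forms of weight one.
\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 5$, elliptic curves $E$ with a point $P$ of order $n$ are classified
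by a smooth curve $Y_1(n)$ over $\ZZ[1/n]$. Its complex points form the
quotient of the upper half-plane $\cH$ by $\Gamma_1(n)$. Deligne and Rapoport
\cite{DR} interpreted the cusps of its compactification $X_1(n)$ by allowing
$E$ to degenerate to a polygon of rational curves. We write $X_1(n)^\irr$ for
the open subscheme over which $E$ is geometrically irreducible. Over $\CC$, it
consists of $Y_1(n)$ and the $(\ZZ/n\ZZ)^*$-orbit of the cusp $\ii\infty$.

\smallskip
If such a curve $E$ is written as a Weierstrass cubic, three distinct points
$iP,jP,kP$ are collinear exactly when $i+j+k=0$ in $\ZZ/n\ZZ$. These incidences
define a matroid $\cT_n$ of rank three. Let $\cR(\cT_n)$ be its realization
space, the scheme which classifies labeled point arrangements with the same
incidences up to projective transformations. Forgetting the cubic gives a map
\[
\phi:(E,P)\longmapsto (kP)_{k\in\ZZ/n\ZZ}.
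\]
Our purpose is to give a short proof that this map loses nothing and misses
nothing.

\begin{thm}\label{thm:A}
For $n\geq 7$, the map $\phi:X_1(n)^\irr\to\cR(\cT_n)_{\ZZ[1/n]}$ is an
isomorphism of schemes. In particular, the scheme $\cR(\cT_n)_\CC$ is isomorphic
to the union of $Y_1(n)$ and the $(\ZZ/n\ZZ)^*$-orbit of $\ii\infty$, and
$Y_1(n)\to\cR(\cT_n)$ is birational over every field of characteristic not
dividing $n$.
\end{thm}

The coordinates of the points of an arrangement place $\cR(\cT_n)$ in an affine
space (see Section \ref{sec:matroid}). Let $\overline{\cR(\cT_n)}$ be its closure
in the corresponding projective space.

\begin{thm}\label{thm:B}
Let $n\geq 10$. Over $\CC$, the map $\phi$ extends to an isomorphism
$X_1(n)\to\overline{\cR(\cT_n)}$. The image lies in a linear subspace of dimension
$\lfloor\frac{n-3}{2}\rfloor$, and the map to this subspace is given by modular
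forms of weight one for $\Gamma_1(n)$.
\end{thm}

For $n\geq 10$ and over $\CC$, both theorems are due to Borisov and Roulleau
\cite{BR}. They find the cubic through an arrangement by computer algebra, study
its singular degenerations, and bound the tangent spaces of $\cR(\cT_n)$. They
conclude with identities between theta functions and with the theorems of
Borisov and Gunnells \cite{BG1,BG2} on the ring generated by the Eisenstein
series of weight one (see also \cite{BGP} for prime level).

Baker \cite{Baker} gave an algebraic proof of Theorem \ref{thm:A} for $n\geq 10$.
He chooses a cubic through ten of the points and shows that it contains the
others by repeated use of Chasles' theorem, with separate arguments for odd $n$,
for even $n$ and for $n=10,11$. He then proves that the cubic is irreducible and
smooth at the marked points, and recovers the group law. The statement about
schemes comes from a second version of this reconstruction over Artinian rings.
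The levels $7,8,9$ lie outside the general argument of both papers. For these,
birationality is checked case by case in \cite{BR}, and bijectivity on
field-valued points is recorded in \cite{Baker}.

\smallskip
We do not look for a cubic through the given points. We start from an
observation of \cite[Section 3]{BR}: an arrangement can be built with a ruler
from six of its points, and these depend on two parameters $s,t$. The new step
is to notice that the same six points occur among the multiples of $P=(0,0)$ on
the cubic in Tate normal form
\[
y^2+(1-c)xy-by=x^3-bx^2,\qquad
c=\frac{s(s-1)}{t},\quad b=\frac{s(s-1)(t-s)}{t^2}.
\]
The multiples of $P$ obey the same ruler construction, so they coincide with the
whole arrangement. The cubic is irreducible and the points are smooth from the
outset. Since we only intersect lines and divide by units, the argument is valid
over any ring, and no tangent spaces or deformations are needed. Besides Tate's
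normal form, whose proof we recall, we use only the group law on a Weierstrass
cubic and the moduli interpretation of $X_1(n)$. Theorem \ref{thm:B} then follows
from Theorem \ref{thm:A} without the results of \cite{BG1,BG2,BGP}.

\smallskip
The paper is organized as follows. Section \ref{sec:prelim} contains the
definitions and the classical facts on cubics. Theorem \ref{thm:A} is proved in
Section \ref{sec:real}, in a form which holds over $\ZZ$. The last two sections
serve only for Theorem \ref{thm:B}. In Section \ref{sec:forms} we write $\phi$ in
terms of Eisenstein series, and in Section \ref{sec:compact} we examine it at the
remaining cusps.

\section{Preliminaries on matroids and cubic curves}\label{sec:prelim}

Throughout, $n\geq 7$ and $A$ is a commutative ring. A point of $\PP^2(A)$ is
given, locally on $\Spec A$, by a vector which is unique up to a unit. It
therefore makes sense to say that the determinant of three points is zero, or is
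a unit. It is a unit if and only if it is nonzero on every fiber, that is, over
every residue field of $A$.

\subsection{The matroid $\cT_n$}\label{sec:matroid}
The bases of $\cT_n$ are the three-element subsets of $\ZZ/n\ZZ$ with nonzero sum.
A \emph{realization} of $\cT_n$ over $A$ is a family $(p_k)_{k\in\ZZ/n\ZZ}$ in
$\PP^2(A)$ such that $\det(p_i,p_j,p_k)$ is zero when $i+j+k=0$, and is a unit when
$\{i,j,k\}$ is a basis. Any two elements of $\ZZ/n\ZZ$ lie in a basis, and any four
contain one. Hence, on every fiber, the points $p_k$ are distinct and no four of
them are collinear.

All the three-element subsets of $\{0,1,2,3\}$ are bases. So a unique projective
transformation brings a given realization to the \emph{standard form}
\begin{equation}\label{eq:frame}
p_0=(1:0:0),\quad p_1=(0:1:0),\quad p_2=(0:0:1),\quad p_3=(1:1:1).
\end{equation}
As in \cite{BR}, the realization space $\cR(\cT_n)$ is the locally closed subscheme
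of $(\PP^2_\ZZ)^n$ whose $A$-points are the realizations in standard form.

We denote the coordinates in \eqref{eq:frame} by $(x_0:x_1:x_2)$. The line $p_1p_2$
is $x_0=0$, so the first coordinate of $p_k$ can be scaled to $1$ for
$k\neq 1,2,-3$. The point $p_{-3}$ lies on $p_1p_2$ and on $p_0p_3$, and equals
$(0:1:1)$. Thus the other two coordinates of the points $p_k$, $k\neq 1,2,-3$, make
$\cR(\cT_n)$ a locally closed subscheme of $\mathbb A^{2n-6}$. The compactification
$\overline{\cR(\cT_n)}$ is its closure in $\PP^{2n-6}$.

\subsection{Weierstrass cubics and the Tate normal form}
Let $E\subset\PP^2_A$ be a Weierstrass cubic
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\]
with no condition on the discriminant, and let $O=(0:1:0)$. The smooth locus
$E^\sm$ is a commutative group scheme, identified with $\mathrm{Pic}^0_{E/A}$ by
$Q\mapsto\cO(Q-O)$, and over a field its group law is the chord and tangent law
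(\cite[II.2.7]{DR}; see also \cite[Appendix B]{AHS}). If three sections of $E^\sm$
have sum zero, then locally on $\Spec A$ their divisor is equivalent to $3O$, and
so is cut out by a line. Therefore
\begin{equation}\label{eq:collinear}
\det(iP,jP,kP)=0\qquad\text{if }P\in E^\sm(A)\text{ and }(i+j+k)P=O.
\end{equation}

The \emph{Tate normal form} is
\begin{equation}\label{eq:tate}
y^2+(1-c)xy-by=x^3-bx^2,\qquad P=(0,0),\qquad b\in A^*.
\end{equation}
The point $P$ is smooth because $b$ is a unit. Its first multiples are
\begin{equation}\label{eq:mult}
\begin{gathered}
-P=(0,b),\qquad -2P=(b,0),\qquad 2P=(b,bc),\\
-3P=(c,c^2),\qquad 3P=(c,b-c).
\end{gathered}
\end{equation}
If moreover $b=c(d+1)$, then
\begin{equation}\label{eq:mult4}
3P=(c,cd),\qquad -4P=\big(d(d+1),\,d^2(d+1)\big).
\end{equation}
It is enough to check these well-known formulas when the parameters are
indeterminates, hence over a field. The opposite of $(x,y)$ is
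$(x,\,b-(1-c)x-y)$, and on the lines $y=0$, $y=cx$ and $y=dx$ the equation
\eqref{eq:tate} reduces to the vanishing of
\[
x^2(x-b),\qquad x(x-b)(x-c),\qquad x(x-c)\big(x-d(d+1)\big).
\]
This gives $-2P$, $-3P$ and $-4P$ in turn.

Let $U\subset\Spec\ZZ[c,d]$ be the open set where $c$, $d$, $d+1$ and $d-c$ are
invertible. For $(c,d)\in U(A)$, let $E_{c,d}$ be the cubic \eqref{eq:tate} with
$b=c(d+1)$. The following statement is classical; compare
\cite{Kubert,Baaziz,Jin}.

\begin{proposition}\label{prop:tate}
Suppose that $P\in E^\sm(A)$ has order at least $7$ on every fiber. Then a unique
change of Weierstrass coordinates takes $(E,P)$ to a pair $(E_{c,d},(0,0))$ with
$(c,d)\in U(A)$.
\end{proposition}

\begin{proof}
A change of Weierstrass coordinates consists of a translation, a shear
$y\mapsto y+\lambda x$ and a scaling $(x,y)\mapsto(u^2x,u^3y)$. A unique translation
moves $P$ to $(0,0)$, and then $a_6=0$. As $-P=(0,-a_3)$ differs from $P$ on every
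fiber, $a_3$ is a unit, and a unique shear makes $a_4=0$. As $-2P=(-a_2,0)$ differs
from $P$ on every fiber, $a_2$ is a unit, and a unique scaling makes $a_2=a_3$. We
have reached \eqref{eq:tate}. On every fiber $3P$ differs from $-P$, $-2P$ and
$-3P$, so $c$, $b-c$ and $b-c-c^2$ are units by \eqref{eq:mult}. For $d=b/c-1$ this
says that $(c,d)\in U(A)$.
\end{proof}

\subsection{The modular curve}

\begin{definition}
Let $W_n\subset U$ be the locally closed subscheme whose $A$-points are the pairs
$(c,d)$ such that $P=(0,0)$ satisfies $nP=O$ in $E_{c,d}^\sm(A)$ and has order
exactly $n$ on every fiber.
\end{definition}

By \cite[Chapters II and IV]{DR} (see also \cite{Conrad}), the smooth proper curve
$X_1(n)$ over $\ZZ[1/n]$ represents generalized elliptic curves with an embedding of
the group $\ZZ/n\ZZ$ in the smooth locus which meets all the components of all the
geometric fibers. The generalized elliptic curves with geometrically irreducible
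fibers are, locally on the base, the Weierstrass cubics with no cuspidal fiber.
When $n$ is invertible, a point of order $n$ already excludes a cuspidal fiber,
since the group of such a fiber is $\mathbb G_a$. The local normal forms of
Proposition \ref{prop:tate} glue because they are unique, and therefore
\begin{equation}\label{eq:moduli}
X_1(n)^\irr=(W_n)_{\ZZ[1/n]}.
\end{equation}
Over $\CC$, the point $\tau\in\cH$ corresponds to $E=\CC/(\ZZ+\ZZ\tau)$ and
$P=\frac1n$. The fiber over a cusp of width $m$ is an $m$-gon, so the cusps in
$X_1(n)^\irr$ are those of width one. They form the $(\ZZ/n\ZZ)^*$-orbit of
$\ii\infty$.

For $(c,d)\in W_n(A)$, the family $(kP)_{k\in\ZZ/n\ZZ}$ is a realization of $\cT_n$.
Indeed, the required determinants vanish by \eqref{eq:collinear}, and those of the
bases are nonzero on every fiber by the chord law. Putting this realization in
standard form defines the morphism
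\[
\phi:W_n\longrightarrow\cR(\cT_n).
\]

\section{The realization space of $\cT_n$}\label{sec:real}

We first read off the two parameters of a realization, which are those of
\cite[Section 3]{BR}.

\begin{proposition}\label{prop:st}
For $(p_k)\in\cR(\cT_n)(A)$ we have
\begin{equation}\label{eq:st}
p_{-1}=(1:s:0),\qquad p_{-4}=(1:t:1),
\end{equation}
where $s$, $s-1$, $t$ and $s-t$ are units of $A$.
\end{proposition}

\begin{proof}
Both points have invertible first coordinate. The point $p_{-1}$ lies on
$p_0p_1=\{x_2=0\}$, and $p_{-4}$ lies on $p_1p_3=\{x_0=x_2\}$. Up to sign, the four
listed elements are the determinants of the bases $\{2,0,-1\}$, $\{2,3,-1\}$,
$\{2,0,-4\}$ and $\{2,-1,-4\}$.
\end{proof}

Next we state the ruler construction as a uniqueness property. Note that the
second sequence below is not assumed to be periodic, nor to satisfy any
nonvanishing condition.

\begin{proposition}\label{prop:ruler}
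Let $(p_k)$ be a realization of $\cT_n$ over $A$, viewed as an $n$-periodic
sequence. Let $(q_k)_{k\in\ZZ}$ be a sequence in $\PP^2(A)$ such that
$\det(q_i,q_j,q_k)=0$ whenever $i+j+k=0$ in $\ZZ$. If $q_k=p_k$ for
$k=-4,-1,0,1,2,3$, then $q_k=p_k$ for $|k|\leq n$.
\end{proposition}

\begin{proof}
Suppose that the sequences agree at four integers $i,j,i',j'$ which are distinct
modulo $n$ and satisfy $i+j=i'+j'$. On every fiber, $p_ip_j$ and $p_{i'}p_{j'}$ are
two distinct lines. Hence the linear forms $\det(p_i,p_j,\cdot)$ and
$\det(p_{i'},p_{j'},\cdot)$ define, locally on $\Spec A$, a surjection $A^3\to A^2$,
and they have exactly one common zero in $\PP^2(A)$. Both $p_{-i-j}$ and $q_{-i-j}$
are common zeros, so the sequences agree at $-i-j$.

Applied to the equalities
\[
1+2=0+3,\qquad 0+2=(-1)+3,\qquad 0+(-4)=(-1)+(-3),
\]
this rule gives agreement at $-3$, $-2$ and $4$, hence for $|k|\leq 4$. For
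$k=5,\dots,n$ in turn, the equality $1+(k-1)=2+(k-2)$ and its negative give
agreement at $-k$ and at $k$.
\end{proof}

In view of \eqref{eq:moduli}, the next statement contains Theorem \ref{thm:A}.

\begin{theorem}\label{thm:Z}
For $n\geq 7$, the morphism $\phi:W_n\to\cR(\cT_n)$ is an isomorphism of schemes
over $\ZZ$.
\end{theorem}

\begin{proof}
We show that $\phi$ is bijective on $A$-points for every ring $A$. For
$(c,d)\in U(A)$, consider the projective transformation
\[
g(x:y:z)=\Big(\frac{y-cx}{d-c}:\frac{bz-x}{d}:x\Big)
\]
and the images $q_k=g(kP)$, $k\in\ZZ$, of the multiples of $P$ on $E_{c,d}$.
Substituting \eqref{eq:mult} and \eqref{eq:mult4}, we see that $q_0,q_1,q_2,q_3$ are
the points \eqref{eq:frame}, and that $q_{-1}=(1:s:0)$ and $q_{-4}=(1:t:1)$ with
\begin{equation}\label{eq:subst}
s=\frac{d-c}{d},\qquad t=-\frac sd.
\end{equation}
Here $s-1=-c/d$ and $s-t=s(d+1)/d$. Thus \eqref{eq:subst} is a bijection from $U(A)$
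to the set of pairs $(s,t)$ such that $s$, $s-1$, $t$ and $s-t$ are units. Its
inverse is $d=-s/t$, $c=d(1-s)$.

If $(c,d)\in W_n(A)$, then $\phi(c,d)=(q_k)$. This realization determines $(s,t)$,
hence $(c,d)$, so $\phi$ is injective.

Conversely, let $(p_k)\in\cR(\cT_n)(A)$. By Proposition \ref{prop:st}, its parameters
$(s,t)$ come from some $(c,d)\in U(A)$. The associated sequence $(q_k)$ agrees with
$(p_k)$ at $k=-4,-1,0,1,2,3$. By \eqref{eq:collinear} and Proposition
\ref{prop:ruler},
\[
g(kP)=p_k\qquad\text{for }0\leq k\leq n.
\]
Since $p_n=p_0$, we get $nP=O$. Since $p_0,\dots,p_{n-1}$ are distinct on every
fiber, $P$ has order exactly $n$ on every fiber. So $(c,d)\in W_n(A)$ and
$\phi(c,d)=(p_k)$.
\end{proof}

\begin{remark}
Over $\ZZ$ it is necessary to allow cuspidal cubics. If $n$ is prime, the points
$(k:1:k^3)$ of the curve $y^2z=x^3$ realize $\cT_n$ over $\mathbb F_n$. At the primes
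dividing $n$, we make no claim that $W_n$ is an open part of the usual integral
model of $X_1(n)$.
\end{remark}

\section{Realizations and modular forms of weight one}\label{sec:forms}

From now on we work over $\CC$ and assume that $n\geq 10$. The two propositions of
this section come from \cite[Section 5]{BR}. We prove the first by a direct
comparison of poles, and the second by a variant of the original argument.

Let $\zeta$ be the Weierstrass zeta function of a lattice $L$, and let
$\eta:\CC\to\CC$ be the $\RR$-linear map such that
$\zeta(z+\lambda)=\zeta(z)+\eta(\lambda)$ for $\lambda\in L$. Hecke's function
\[
Z(z,L)=\frac{\zeta(z)-\eta(z)}{2\pi\ii}
\]
is odd and $L$-periodic in $z$, and $Z(\mu z,\mu L)=\mu^{-1}Z(z,L)$. Take
$L=L_\tau=\ZZ+\ZZ\tau$ and $z=\alpha\tau+\beta\notin L$, with $\alpha,\beta$ real and
$0\leq\alpha<1$. In terms of $q=\exp(2\pi\ii\tau)$ and $w=\exp(2\pi\ii z)$, one has
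the classical expansion
\begin{equation}\label{eq:Z}
Z(z,L_\tau)=\alpha-\frac12-\sum_{l\geq0}\frac{q^lw}{1-q^lw}
+\sum_{l\geq1}\frac{q^lw^{-1}}{1-q^lw^{-1}},
\end{equation}
and the Eisenstein series
\[
e_k(\tau)=Z\big(\tfrac kn,L_\tau\big),\qquad k\in\ZZ/n\ZZ,\quad k\neq0,
\]
are modular forms of weight one for $\Gamma_1(n)$; see \cite[Section 4.8]{DS}. They
are the forms $s_k/(2\pi\ii)$ of \cite{BR}. For their relation with the chords
through torsion points, see also \cite{KM}. Since $e_{-k}=-e_k$, each of them is
zero or is, up to sign, one of $e_1,\dots,e_h$, where
$h=\lfloor\frac{n-1}2\rfloor$.

For $j=1,2$ and $k\neq1,2,-3$, put
\[
N_{k,j}=e_{k+3}-e_{k-j}-e_3-e_j,\qquad D=N_{3,1}=N_{3,2}=e_6-e_3-e_2-e_1.
\]

\begin{proposition}\label{prop:coords}
The form $D$ has no zero on $\cH$, and the realization attached to $\tau\in\cH$
satisfies $p_k=(D:N_{k,1}:N_{k,2})$ for $k\neq1,2,-3$.
\end{proposition}

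\begin{proof}
The line $x_0=0$ meets the cubic at $P,2P,-3P$, and the line $x_j=0$ meets it at $O$
and $\pm(3-j)P$. So the only poles of $x_j/x_0$ are simple poles at $jP$ and $-3P$.
This function is $0$ at $O$ and $1$ at $3P$. The periodic function
\[
F(z)=Z\big(z+\tfrac3n,L_\tau\big)-Z\big(z-\tfrac jn,L_\tau\big)-e_3-e_j
\]
is meromorphic, because $\eta$ is additive. It has the same poles as $x_j/x_0$, and
it also vanishes at $0$. An elliptic function with at most one simple pole is
constant, so $F$ is a nonzero multiple of $x_j/x_0$. The factor is
$F(\frac3n)=D$, and $F(\frac kn)=N_{k,j}$.
\end{proof}

\begin{proposition}\label{prop:linear}
Regarded as linear forms in independent variables $e_1,\dots,e_h$, the $N_{k,j}$
have no common zero in $\CC^h$ other than $0$.
\end{proposition}

\begin{proof}
Take a common zero, extended by $e_{n-k}=-e_k$, and put $\delta=e_2-e_1$. The
equations $N_{k,1}=N_{k,2}$ for $3\leq k\leq n-4$ say that $e_1,\dots,e_{n-5}$ is an
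arithmetic progression with difference $\delta$. By the symmetry $e_{n-k}=-e_k$, so
is $e_5,\dots,e_{n-1}$. The two overlap because $n\geq10$, and the symmetry then
gives $e_k=(k-\frac n2)\delta$ for $0<k<n$. Finally $0=D=n\delta$.
\end{proof}

The forms $D$ and $N_{k,j}$ therefore identify $\PP^{h-1}$ with a linear subspace of
$\PP^{2n-6}$. Since $X_1(n)$ is a smooth curve, $(e_1:\dots:e_h)$ extends to a
morphism
\begin{equation}\label{eq:psi}
\psi:X_1(n)\longrightarrow\PP^{h-1}\subset\PP^{2n-6}.
\end{equation}
By Proposition \ref{prop:coords} it agrees with $\phi$ on $Y_1(n)$, hence on
$X_1(n)^\irr$.

\section{The compactification}\label{sec:compact}

It remains to study $\psi$ at the cusps of width at least two. We use the usual
description of the cusps \cite[Section 3.8]{DS}. Write a cusp as
$\gamma(\ii\infty)$, where $\gamma\in\mathrm{SL}_2(\ZZ)$ has bottom row
$(n\alpha,n\beta)$. Its width $m$ is the order of $\alpha$ in $\QQ/\ZZ$, and $q^{1/m}$
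is a local parameter in the chart $\tau\mapsto\gamma\tau$. The root of unity
$\omega=\exp(2\pi\ii m\beta)$ has order $n/m$. The pair $(\alpha\bmod 1,\omega)$
determines the cusp, and replacing $\gamma$ by $-\gamma$ changes it to
$(-\alpha\bmod 1,\omega^{-1})$.

By the homogeneity of $Z$, we have $\psi(\gamma\tau)=(f_1:\dots:f_h)$, where
$f_k=Z(k\alpha\tau+k\beta,L_\tau)$ for $k\neq0$ in $\ZZ/n\ZZ$. By \eqref{eq:Z}, the
value $\eps_k$ of $f_k$ at the cusp is
\begin{equation}\label{eq:values}
\eps_k=\{k\alpha\}-\frac12\quad\text{if }m\nmid k,\qquad\qquad
\eps_{jm}=\frac{\omega^j+1}{2(\omega^j-1)}\in\ii\RR,
\end{equation}
where the braces denote the fractional part. These values are also computed in
\cite[Section 4]{BR}.

\begin{proposition}\label{prop:imm}
At a cusp of width $m\geq2$, the vector $\eps=(\eps_k)$ is nonzero, and so is the
differential of $\psi$.
\end{proposition}

\begin{proof}
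Choose $0<k<m$ with $\{k\alpha\}=\frac1m$, and use the local parameter
$w=q^{1/m}\exp(2\pi\ii k\beta)$, so that $q=\omega^{-k}w^m$. By \eqref{eq:Z},
\[
f_k=\eps_k-w+\omega^{-k}w^{m-1}+O(w^2).
\]
The coefficient of $w$ is $-1$ if $m\geq3$, and $\omega^{-1}-1\neq0$ if $m=2$.

Put $l=2k$ if $m\geq5$, and $l=m$ if $m\leq4$. In both cases \eqref{eq:Z} gives
$f_l=\eps_l+O(w^2)$. In the first case $\eps_l=\frac2m-\frac12\neq0$. In the second
case $\eps_l\neq0$ because $\omega$ has order $n/m>2$. Hence $f_k/f_l$ is regular at
the cusp and has nonzero derivative there.
\end{proof}

In particular, the image of such a cusp is the point $(\eps_1:\dots:\eps_h)$. The
next fact is asserted in \cite{BG2}, where the computation is left to the reader.

\begin{proposition}\label{prop:inj}
Distinct cusps of width at least two have distinct images under $\psi$.
\end{proposition}

\begin{proof}
Suppose that two such cusps satisfy $\eps'=\lambda\eps$ with $\lambda\in\CC^*$. By
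\eqref{eq:values}, $\eps_1$ is real, and it is zero exactly when $m=2$. So either
$m=m'=2$ or $m,m'\geq3$.

In the first case $\alpha\equiv\alpha'\equiv\frac12$, and the ratio
\[
\frac{\eps_4}{\eps_2}=1-\frac{2}{\omega+2+\omega^{-1}}
\]
determines $\omega$ up to inversion. So the cusps are equal.

In the second case $\lambda=\eps_1'/\eps_1$ is real. Changing the sign of $\gamma'$
changes that of $\eps'$, so we may assume that $\lambda>0$. The maximum of
$\operatorname{Re}\eps_k$ over the nonzero $k\in\ZZ/n\ZZ$ is $\frac12-\frac1m>0$, and
it is attained exactly $n/m$ times. It follows that $m=m'$, and then that
$\lambda=1$. Now $\eps_1=\eps_1'$ gives $\alpha\equiv\alpha'$. If $m<n$, then
$\eps_m=\eps_m'$ gives $\omega=\omega'$, and if $m=n$, then $\omega=\omega'=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A}, the morphism \eqref{eq:psi} maps $X_1(n)^\irr$ isomorphically
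onto the locally closed subscheme $\cR(\cT_n)$ of $\PP^{2n-6}$. So the image of
$\psi$ is $\overline{\cR(\cT_n)}$, and it lies in a linear subspace of dimension
$h-1=\lfloor\frac{n-3}2\rfloor$.

Suppose that $\psi(\xi)=\psi(\xi')$ with $\xi\in X_1(n)$ and $\xi'\in X_1(n)^\irr$.
Choose points $\xi_i\in X_1(n)^\irr$ tending to $\xi$. Then $\psi(\xi_i)$ tends to
$\psi(\xi')$ in $\cR(\cT_n)$, so $\xi_i$ tends to $\xi'$, and $\xi=\xi'$. Together with
Proposition \ref{prop:inj}, this shows that $\psi$ is injective. Its differential
vanishes nowhere, by Theorem \ref{thm:A} and Proposition \ref{prop:imm}. Since
$X_1(n)$ is projective, $\psi$ is a closed embedding, and by construction it is given
by the weight one forms $e_1,\dots,e_h$.
\end{proof}

\end{document}
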